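\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}

\title{The Approximability of Learning Lines with Ordinal Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of placing $n$ points on the real line when, for all distinct $u,v,w$, we are told which of $v$ and $w$ should be closer to $u$.
Suppose that the best placement violates an $\eps$-fraction of these constraints.
Fan et al.\ showed how to violate only an $O(\eps^{1/8})$-fraction, in time exponential in $\eps^{-1/8}$.
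We give a deterministic polynomial-time algorithm that violates an $O(\min\{\sqrt{\eps},n\eps\})$-fraction.
We also prove that, for every $\delta>0$, it is NP-hard to approximate the minimum number of violations within $n^{1-\delta}$, and to guarantee an $O(\eps^{2/3+\delta})$-fraction.
Thus the approximation ratio of our algorithm is nearly optimal, and error $O(\eps)$ cannot be reached in polynomial time unless P${}={}$NP.
\end{abstract}

\section{Introduction}

Similarity data often come as comparisons: one learns that an object $u$ resembles $v$ more than it resembles $w$, but not by how much.
A basic task in metric learning is to find a geometric representation that agrees with as many such comparisons as possible.

We study the one-dimensional case, which Fan, Ihara, Mohammadi, Sgherzi, Sidiropoulos and Valizadeh \cite{fan} call Line Learning with Ordinal Constraints (LLOC).
An instance is a set $\T$ of ordered triples of distinct elements of $[n]$, with $n\geq 3$.
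A mapping $f:[n]\to\R$ \emph{satisfies} the constraint $(u,v,w)\in\T$ if
\begin{align}
|f(u)-f(v)|<|f(u)-f(w)|, \label{eq:constraint}
\end{align}
and \emph{violates} it otherwise.
We write $\cost(f)$ for the number of violated constraints, and $\OPT$ for the minimum cost.
As in \cite{fan}, an instance is \emph{dense} if it contains exactly one of $(u,v,w)$ and $(u,w,v)$ for all distinct $u,v,w$.
In that case $|\T|=n\binom{n-1}{2}=\Theta(n^3)$.

\subsection{Our contribution}

Given a dense instance with $\OPT\leq\eps|\T|$, the algorithm of \cite{fan} violates an $O(\eps^{1/8})$-fraction of the constraints, and takes time $O(n^7)+(1/\eps)^{O(1/\eps^{1/8})}n$.
We are not aware of a later improvement.
Our first result improves the exponent and removes the exponential term.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a dense instance of LLOC with $\OPT\leq\eps|\T|$, outputs a solution that violates an $O(\min\{\sqrt{\eps},n\eps\})$-fraction of the constraints.
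It does not need to know $\eps$.
If $\eps>0$ is given, then the bound $O(\sqrt\eps)$ is achieved in time $O(n^5)+(1/\eps)^{O(1)}n^2$.
\end{theorem}

The natural goal is error $O(\eps)$, that is, a constant-factor approximation.
Our second result rules this out, and shows that the ratio $O(n)$ in Theorem \ref{thm:main} is optimal up to a factor $n^{\delta}$.

\begin{theorem}\label{thm:hard}
For every $\delta\in(0,1/3]$, it is NP-hard to distinguish dense instances of LLOC with $\OPT\leq n^{\delta}$ from those with $\OPT\geq n^{1-\delta}$.
Moreover, unless P${}={}$NP, no polynomial-time algorithm for dense instances does either of the following:
\begin{enumerate}
\item[(i)] approximates $\OPT$ within a factor $n^{1-\delta}$;
\item[(ii)] given $\eps$ with $\OPT\leq\eps|\T|$, outputs a solution that violates an $O(\eps^{2/3+\delta})$-fraction of the constraints. This holds even under the restriction $\eps\geq n^{-\beta}$, for any fixed $\beta>0$.
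\end{enumerate}
\end{theorem}

The two theorems show that the best polynomial-time approximation ratio is $n^{1-o(1)}$, and that the best exponent of $\eps$ lies between $1/2$ and $2/3$.
We have not closed the latter gap.

Error $O(\eps)$ does become possible if the running time may be exponential in a power of $1/\eps$ (Proposition \ref{prop:additive}).
Under the Exponential Time Hypothesis such a dependence is necessary: the reduction behind Theorem \ref{thm:hard} has polynomial size and has $1/\eps\leq n^3$, so it also excludes time $2^{(1/\eps)^{o(1)}}n^{O(1)}$ in (ii).

\paragraph{Brief overview of our approach.}
Like \cite{fan}, we first order the points and then contract runs of consecutive points into buckets.
We obtain the ordering from two arbitrary pivots instead of one extreme point.
For a good pair of pivots, only an $O(\eps)$-fraction of all pairs are out of order, and once the order is fixed every constraint becomes convex.
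We keep a triple of buckets only if a large majority of its constraints agree.
With $b$ buckets, this loses an $O(1/b+\sqrt\eps)$-fraction of the constraints.
The medians of the buckets in an optimal solution fail the remaining triples at a rate of only $O(\eps)$, independently of $b$.
We can therefore afford to solve the contracted instance within a factor $b+1$, using Helly's theorem.
The total error is $O(b\eps+1/b+\sqrt\eps)$.

For the lower bound, we build a configuration whose three-term arithmetic progressions are exactly those we prescribe.
All other comparisons are unaffected by small perturbations, and the progressions encode an arbitrary sparse system of linear inequalities.
This reduction preserves the optimum exactly and has linear size.

\subsection{Related work}

\paragraph{Ordinal embeddings.}
Without density, Arvanitakis, Chatziafratis and Luo \cite{acl} show that, under the Unique Games Conjecture, it is hard to satisfy noticeably more than half of the constraints of a nearly satisfiable instance.
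A different line of work bounds the multiplicative amount by which comparisons fail, or the dimension needed to preserve them \cite{alon,ci}.

\paragraph{Dense problems.}
Feedback Arc Set and Betweenness in tournaments admit approximation schemes for the number of \emph{violated} constraints \cite{kms,ks}.
Theorem \ref{thm:hard} separates LLOC from these problems.
Additive approximation schemes are known for dense constraint satisfaction over finite domains \cite{ms,yar}.
Dorfer, Hahn, Kirn, Miltzow and Vogtenhuber \cite{dorfer} recently extended them to several geometric problems by discretizing the domain, and Proposition \ref{prop:additive} follows that standard route.
Such schemes do not give error $\eps^{\Omega(1)}$ in polynomial time when $\eps=n^{-\Omega(1)}$.

\paragraph{Unsatisfied linear relations.}
The use of Helly's theorem to approximate the minimum number of unsatisfied linear relations appears in Amaldi and Kann \cite{ak}.
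Superconstant lower bounds for that problem, and gap amplification by composing an instance with itself, appear in \cite{abss,ak}.
We need a nearly linear gap for sparse systems, which we derive from monotone circuits (see \cite{ds} for the underlying problem).
The idea of encoding an assignment by its neighborhood in an unbalanced graph is due to Umans \cite{umans}, who used it for circuits that compute a monotone function but may contain negations.
We treat these two gap statements as tools, and prove them in full.
Splitting variables and closing a chain of partial sums, so as to keep all values distinct, is also used in \cite{dorfer}. Our gadget must in addition avoid unintended midpoints.

\subsection{Organization}
Section \ref{sec:warmup} shows, as a warm up, how to order the points.
Section \ref{sec:alg} describes the algorithm, and Section \ref{sec:analysis} analyzes it.
Section \ref{sec:hard} proves Theorem \ref{thm:hard}, using a technical Lemma that is proved in Section \ref{sec:gap}.

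\section{Warm up: Ordering the points from two pivots}\label{sec:warmup}

Fix a dense instance and an optimal solution $f^*$.
Since the constraints are strict, we may perturb $f^*$ so that it is injective and no point is equidistant from two others.
Let $r(v)\in\{0,\ldots,n-1\}$ be the number of points to the left of $v$ in $f^*$.
An \emph{ordering} is a bijection $\pi:[n]\to\{0,\ldots,n-1\}$, and its \emph{displacement} is
\[
\Delta(\pi)=\sum_{v}|\pi(v)-r(v)|.
\]

For $v\neq w$, we say that $u$ \emph{prefers $v$ to $w$} if $u=v$ or $(u,v,w)\in\T$.
Every $u$ prefers exactly one point of each pair.
A preference disagrees with the distances in $f^*$ only if it is a constraint that $f^*$ violates.

Given distinct points $a$ and $c$, we define a tournament $G_{a,c}$ on $[n]$.
Consider a pair $\{v,w\}$, named so that $a$ prefers $v$ to $w$.
\begin{itemize}
\item If $c$ prefers $w$ to $v$, add the arc $v\to w$.
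\item Otherwise $w\notin\{a,c\}$. Add $w\to v$ if $w$ prefers $a$ to $c$, and add $v\to w$ if not.
\end{itemize}
Let $\pi_{a,c}$ list the points by nondecreasing in-degree in $G_{a,c}$, as in \cite{cfr}.

\begin{lemma}\label{lem:pivots}
There is a pair $a<c$ in $[n]$ such that, after possibly replacing $f^*$ by $-f^*$, we have $\Delta(\pi_{a,c})\leq 16\,\OPT/n$.
\end{lemma}

\begin{proof}
Among the constraints violated by $f^*$, let $e(a)$ count those with first entry $a$, and let $e(a,c)$ count those whose last two entries form the set $\{a,c\}$.
The average of
\[
I=e(a)+e(c)+(n-1)\,e(a,c)
\]
over all pairs $a<c$ is $2\,\OPT/n+(n-1)\OPT/\binom n2=4\,\OPT/n$.
Fix a pair with $I\leq 4\,\OPT/n$, and reflect $f^*$ so that $f^*(a)<f^*(c)$.

Suppose that the preferences consulted for $\{v,w\}$ agree with $f^*$.
We claim that the arc points from left to right.
Let $\mu$ be the midpoint of $f^*(v)$ and $f^*(w)$.
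In the first case, $\mu$ separates $a$ from $c$, and $v$ is on the side of $a$, so $v$ is to the left of $w$.
In the second case, $\mu$ separates $w$ from $a$, $c$ and $v$.
Then $w$ is to the left of all three if it is closer to $a$ than to $c$, and to the right of all three otherwise.
This proves the claim.

A violated constraint with first entry $a$ or $c$ is consulted for one pair.
A violated constraint counted by $e(a,c)$ is consulted for at most $n-1$ pairs.
So at most $I$ arcs point from right to left, and the in-degrees $d(v)$ satisfy $\sum_v|d(v)-r(v)|\leq 2I$.
Sorting by $d$ minimizes $\sum_v|d(v)-\pi(v)|$ over all orderings $\pi$, so this sum is also at most $2I$ for $\pi=\pi_{a,c}$.
The triangle inequality gives $\Delta(\pi_{a,c})\leq 4I$.
\end{proof}

A pair of points is \emph{inverted} if $\pi$ and $r$ order it differently.

\begin{lemma}\label{lem:displacement}
Any ordering $\pi$ has at most $\Delta(\pi)$ inverted pairs.
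Moreover, for every $i$, the symmetric difference of $\{v:r(v)<i\}$ and $\{v:\pi(v)<i\}$ has size at most $\sqrt{2\Delta(\pi)}$.
\end{lemma}

\begin{proof}
The first assertion is the inequality of Diaconis and Graham \cite{dg}.
For the second, suppose that $t$ points satisfy $r(v)<i\leq\pi(v)$.
Then $t$ other points satisfy $\pi(v)<i\leq r(v)$.
Each group contributes at least $\sum_{j=0}^{t-1}(i+j)-\sum_{j=1}^{t}(i-j)=t^2$ to $\Delta(\pi)$.
Hence $2t\leq\sqrt{2\Delta(\pi)}$.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{Convex retractions}

Fix an ordering $\pi$ and an integer $q\in[n]$, and let $b=\lfloor n/q\rfloor$.
For $i\in[b]$, the $i$-th \emph{bucket} is
\[
B_i=\{v:(i-1)q\leq\pi(v)<iq\}.
\]
Fewer than $q$ points are left over.
We call $B_i\times B_j\times B_k$ the \emph{box} of $(i,j,k)$.
The following is a convex variant of the retractions of \cite{fan}.

\begin{definition}[Convex retraction]
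For distinct $i,j,k\in[b]$, let $\alpha_{ijk}$ be the fraction of the box of $(i,j,k)$ that belongs to $\T$.
The triple is \emph{decisive} if $\alpha_{ijk}\geq 15/16$.
With $\sigma$ the sign of $k-j$, let
\[
K_{ijk}=\{g\in\R^b:\ \sigma(g_k-g_j)>0 \text{ and } \sigma(g_j+g_k-2g_i)>0\}.
\]
The \emph{convex retraction} is the family of the sets $K_{ijk}$, indexed by the decisive triples.
\end{definition}

We will use the identity
\begin{align}
(x-z)^2-(x-y)^2=(z-y)(y+z-2x). \label{eq:identity}
\end{align}
It shows that every $g\in K_{ijk}$ satisfies $|g_i-g_j|<|g_i-g_k|$.

\subsection{The steps}

\begin{description}
\item[Step 1: Choosing the parameters.] Run Steps 2--5 for every pair $a<c$ in $[n]$ and every $q\in[n]$.
\item[Step 2: Ordering.] Compute $\pi=\pi_{a,c}$.
\item[Step 3: Retraction.] Compute the buckets and the convex retraction $\mathcal F$.
\item[Step 4: Removing conflicts.] While the sets in $\mathcal F$ have no common point, find an inclusion-minimal subfamily with no common point, and delete all its members from $\mathcal F$.
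\item[Step 5: Extension.] Find a point $g\in\R^b$ that lies in all remaining sets. Map every point of $B_i$ to $g_i$, and map the leftover points to $g_b$.
\item[Step 6:] Output the cheapest mapping obtained.
\end{description}

All inequalities in Steps 4 and 5 are homogeneous, so we may replace ``$>0$'' by ``$\geq 1$'' and use linear programming.
A minimal subfamily is found by trying to drop its members one at a time.
These two steps therefore take time $b^{O(1)}$.

\section{Analysis of the algorithm}\label{sec:analysis}

Fix an ordering $\pi$ and a bucket size $q$, and write $\Delta=\Delta(\pi)$.
We first bound the loss in Step 4.

\begin{lemma}\label{lem:deleted}
The boxes of the triples deleted in Step 4 contain at most $16(b+1)(\OPT+n\Delta)$ constraints.
\end{lemma}

\begin{proof}
Call $(u,v,w)\in\T$ \emph{bad} if $f^*$ violates it or $\{v,w\}$ is inverted.
By Lemma \ref{lem:displacement}, there are at most $E=\OPT+n\Delta$ bad constraints.
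If a constraint $(u,v,w)$ in the box of $(i,j,k)$ is not bad, then by \eqref{eq:identity} both linear forms that define $K_{ijk}$ are positive at $(g_i,g_j,g_k)=(f^*(u),f^*(v),f^*(w))$.

Let $g^*_i$ be a median of $f^*(B_i)$.
Suppose that $(i,j,k)$ is decisive and $g^*\notin K_{ijk}$, so that one of the two forms is nonpositive at $g^*$.
In each of the three coordinates, at least half of the points of the bucket can replace the median without increasing this form.
So the form is nonpositive on at least $1/8$ of the box.
At most $1/16$ of the box is outside $\T$, and thus the box contains at least $q^3/16$ bad constraints.

The boxes are disjoint, so $g^*$ lies outside at most $16E/q^3$ sets of the retraction.
Every subfamily deleted in Step 4 contains one of these sets.
By Helly's theorem, it has at most $b+1$ members.
Hence at most $16(b+1)E/q^3$ triples are deleted, and each box has size $q^3$.
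\end{proof}

We next show that $f^*$ is nearly unanimous on a typical box.
For any $u,v,w\in[n]$, let $\chi(u,v,w)$ be the indicator of $|f^*(u)-f^*(v)|<|f^*(u)-f^*(w)|$.
For any $(i,j,k)\in[b]^3$, let $\alpha^*_{ijk}$ be the average of $\chi$ over the box.

\begin{lemma}\label{lem:variance}
We have $\sum_{(i,j,k)\in[b]^3}2\alpha^*_{ijk}(1-\alpha^*_{ijk})\,q^3\leq 6n^2\big(q+2\sqrt{2\Delta}\big)$.
\end{lemma}

\begin{proof}
Choose a uniformly random bucket, and two independent uniformly random points $u,u'$ in it.
Let $(v,v')$ and $(w,w')$ be independent copies of $(u,u')$.
The left-hand side equals $(bq)^3\Pr[\chi(u,v,w)\neq\chi(u',v',w')]$.

Fix a half-line.
The points that $f^*$ maps into it form a set $\{x:r(x)<i\}$ or the complement of one.
If it contains exactly one of $f^*(u)$ and $f^*(u')$, then either the bucket is split by $\{x:\pi(x)<i\}$, or one of $u,u'$ lies in the symmetric difference of Lemma \ref{lem:displacement}.
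At most one bucket is split, so this event has probability at most $\theta=(q+2\sqrt{2\Delta})/(bq)$.

When two arguments of $\chi$ are fixed, it is the indicator of an interval, or of the complement of an interval, in the position of the third.
So replacing $u$ by $u'$ changes its value only if one of two half-lines, which do not depend on $(u,u')$, contains exactly one of $f^*(u)$ and $f^*(u')$.
This has probability at most $2\theta$.
Replacing $v$ and then $w$ in the same way gives $\Pr[\chi(u,v,w)\neq\chi(u',v',w')]\leq 6\theta$.
Since $bq\leq n$, the Lemma follows.
\end{proof}

\begin{lemma}\label{lem:indecisive}
The number of constraints that are not in the box of a decisive triple is $O\big(qn^2+n^2\sqrt\Delta+\OPT\big)$.
If $q=1$, there are none.
\end{lemma}

\begin{proof}
At most $6qn^2$ constraints contain a leftover point or two points of the same bucket.
Every other constraint lies in the box of a triple of distinct indices.
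If the triple is not decisive then, omitting the indices,
\[
\alpha\leq 15\min\{\alpha,1-\alpha\}\leq 15\big(2\alpha^*(1-\alpha^*)+|\alpha-\alpha^*|\big).
\]
The function $\chi$ differs from the indicator of $\T$ on exactly $2\,\OPT$ triples of distinct points.
Thus $\sum|\alpha-\alpha^*|\,q^3\leq 2\,\OPT$, where the sum is over triples of distinct indices.
Multiplying the displayed inequality by $q^3$, summing, and applying Lemma \ref{lem:variance} gives the bound.
If $q=1$, every constraint forms a box with $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\leq 1$.
Consider the pair given by Lemma \ref{lem:pivots}, so that $n\Delta\leq 16\,\OPT$.
The mapping $f$ of Step 5 satisfies all constraints in the box of a decisive triple that was not deleted.
By Lemmas \ref{lem:deleted} and \ref{lem:indecisive},
\[
\cost(f)=O\Big(\frac{n\cdot\OPT}{q}+qn^2+\sqrt{n^3\,\OPT}\Big),
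\]
and $\cost(f)=O(n\cdot\OPT)$ when $q=1$.
The latter gives the bound $O(n\eps)$.
Now take $q=\max\{1,\lfloor\sqrt\eps\,n\rfloor\}$.
If $\sqrt\eps\,n\geq 1$, the displayed bound is $O(\sqrt\eps\,n^3)$.
Otherwise $q=1$, and $n\cdot\OPT\leq\eps n^4\leq\sqrt\eps\,n^3$.

For each pair and each $q$, computing the ordering, the retraction, the mapping and its cost takes time $O(n^3)+b^{O(1)}$.
So the algorithm runs in polynomial time.
If $\eps$ is given, we only try the above value of $q$, for which $b\leq 2/\sqrt\eps$.
This gives the stated running time.
\end{proof}

Lemma \ref{lem:variance} also yields an additive approximation scheme.
We use the following known result \cite{ms,yar}: for a constraint satisfaction problem of arity $3$ with $n$ variables over an alphabet of size $b$, a randomized algorithm finds a solution with expected additive error $O(\delta n^3)$ in time $b^{O(1/\delta^2)}n^{O(1)}$.

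\begin{proposition}\label{prop:additive}
For any $\delta\in(0,1)$, a solution of expected cost $\OPT+O(\delta n^3)$ for a dense instance can be found in time $2^{\tilde O(1/\delta^2)}n^{O(1)}$.
\end{proposition}

\begin{proof}
If $n<1/\delta$, let $b=n$; then $f^*$ itself takes at most $b$ values.
Otherwise, form the buckets for $\pi=r$ and $q=\lceil\delta n\rceil$, so that $\Delta=0$ and $b\leq 1/\delta$.
Map each bucket to the image under $f^*$ of an independent random member, and map the leftover points together with $B_b$.
For distinct $i,j,k$, the expected number of triples in the box on which \eqref{eq:constraint} holds for $f^*$ and fails for the new mapping is $\alpha^*_{ijk}(1-\alpha^*_{ijk})q^3$.
By Lemma \ref{lem:variance}, some mapping with values $g_1,\ldots,g_b$ has cost $\OPT+O(\delta n^3)$.

By \eqref{eq:identity}, only the signs of the forms $g_k-g_j$ and $g_j+g_k-2g_i$ matter.
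By Cramer's rule, every realizable sign pattern is realized by integers of absolute value $2^{O(b\log b)}$.
We try all such vectors $g$, apply the quoted algorithm to assign one of the $b$ values to each point, and return the best result.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

A \emph{sparse system} is a list $S$ of inequalities $\sum_{i=1}^{r}\sigma_i y_{v_i}>0$ over real variables.
In each of them $1\leq r\leq 3$, the variables are distinct, and $\sigma_i\in\{-1,1\}$.
Let $\kappa(S)$ be the minimum number of inequalities that an assignment violates.
The next Lemma is proved in Section \ref{sec:gap}.

\begin{lemma}\label{lem:gap}
For every $\delta\in(0,1/2)$, it is NP-hard to distinguish sparse systems of $s$ inequalities with $\kappa(S)\leq s^{\delta}$ from those with $\kappa(S)\geq s^{1-\delta}$.
\end{lemma}

Given a sparse system $S$ of $s$ inequalities, we construct a dense instance with $\OPT=\kappa(S)$.

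\subsection{The configuration}

We first assign to each point $x$ an integer vector $P(x)$.
Below, a \emph{fresh} vector is a standard basis vector that has not been used before.
There are three kinds of points.

\paragraph{Corners.}
Each variable $y_v$ that occurs in $S$ has four corners $x_{v,1},\ldots,x_{v,4}$.
The first three get fresh vectors, and $P(x_{v,4})=P(x_{v,1})-P(x_{v,2})+P(x_{v,3})$.
For a mapping $f$, let
\[
y_v(f)=f(x_{v,1})-f(x_{v,2})+f(x_{v,3})-f(x_{v,4}).
\]

\paragraph{Private points.}
Consider an inequality $\sum_{i=1}^r\sigma_iy_{v_i}>0$.
List the corners of its variables as $u_1,\ldots,u_{4r}$, where
\[
(u_{2i-1},u_{2i},u_{2r+2i-1},u_{2r+2i})=
\begin{cases}
(x_{v_i,1},x_{v_i,2},x_{v_i,3},x_{v_i,4})&\text{if }\sigma_i=1,\\
(x_{v_i,2},x_{v_i,1},x_{v_i,4},x_{v_i,3})&\text{if }\sigma_i=-1.
\end{cases}
\]
The inequality has $4r$ private points $z_0,\ldots,z_{4r-1}$, and we read indices modulo $4r$.
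Let $P(z_0)$ be a fresh vector $\omega$, and let $P(z_j)=2P(u_j)-P(z_{j-1})$ for $0<j<4r$.
We call $(u_j,\{z_{j-1},z_j\})$ a \emph{link}, and define its \emph{slack} by
\[
\lambda_j(f)=(-1)^{j-1}\big(2f(u_j)-f(z_{j-1})-f(z_j)\big),\qquad j\in[4r].
\]
The private points cancel when the slacks are added:
\begin{align}
\sum_{j=1}^{4r}\lambda_j(f)=2\sum_{i=1}^r\sigma_i\,y_{v_i}(f). \label{eq:telescope}
\end{align}
Applying this to each coordinate of $P$ shows that $P(z_0)=2P(u_{4r})-P(z_{4r-1})$ as well.

\paragraph{Anchors.}
There are $2s$ anchors $L_1,\ldots,L_s,R_1,\ldots,R_s$.
Each $P(R_i)$ is a fresh vector, and each $P(L_i)$ is the negative of a fresh vector.

\medskip
The number $n$ of points satisfies $s\leq n\leq 26s$.

\begin{lemma}\label{lem:midpoints}
The map $P$ is injective.
Distinct points $u,v,w$ satisfy $2P(u)=P(v)+P(w)$ if and only if $(u,\{v,w\})$ is a link.
\end{lemma}

\begin{proof}
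We use the following observation.
\begin{quote}
$(*)$ A set of corners and anchors that contains at most three corners of each variable has linearly independent vectors.
\end{quote}
Fix an inequality, and let $U_l=(-1)^lP(u_l)$ and $Q_j=(-1)^jP(z_j)$.
Then $Q_j=\omega+2(U_1+\cdots+U_j)$.
We have $\sum_l c_lU_l=0$ exactly when $c$ is constant on the four positions of each variable.
In particular, such a sequence $c$ has period $2r$.

We claim that any three of the $Q_j$ are linearly independent.
Suppose that $\sum_{j=0}^{4r-1}a_jQ_j=0$, and let $c_l=\sum_{j\geq l}a_j$ for $0\leq l\leq 4r$.
The coefficient of $\omega$ gives $c_0=0=c_{4r}$, and then $\sum_{l=1}^{4r}c_lU_l=0$.
So $c$ has period $2r$, and so does $a_j=c_j-c_{j+1}$.
If $a\neq 0$, then $a$ has a positive and a negative entry, and each occurs twice.
This proves the claim.
The coefficient of $\omega$ is $\pm1$ on the private points of this inequality and $0$ on all other points.
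Together with the claim and $(*)$, this shows that $P$ is injective.

Links satisfy the equation by construction.
Conversely, let $2P(u)=P(v)+P(w)$ for distinct $u,v,w$.
By $(*)$, one of the three points is private to some inequality, and by the claim not all three are private to it.
For the coefficient of $\omega$ to cancel, we need $\{v,w\}=\{z_i,z_{i+h}\}$ with $h$ odd, and $u$ must not be private to this inequality.
By exchanging $v$ and $w$, we may take $1\leq h\leq 2r$.
Then
\[
P(u)=\pm\tfrac12(Q_{i+h}-Q_i)=\pm(U_{i+1}+\cdots+U_{i+h}).
\]
The right-hand side involves only the basis vectors of corners, so $u$ is a corner.
Any $2r$ cyclically consecutive terms of $u_1,\ldots,u_{4r}$ include exactly two corners of each of the $r$ variables.
So $(*)$ applies to $\{u,u_{i+1},\ldots,u_{i+h}\}$.
This forces $h=1$ and $u=u_{i+1}$.
\end{proof}

\subsection{The instance}

Number the basis vectors so that those of the anchors come last.
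Let $f_0(x)$ be the integer obtained from $P(x)$ by substituting $100^k$ for the $k$-th basis vector.
All entries of $P(x)$ have absolute value at most $4$.
Hence Lemma \ref{lem:midpoints} also holds for $f_0$, and $f_0$ places all corners and private points between $L_i$ and $R_i$, for every $i$.
All slacks of $f_0$ are zero.

We define $\T$ as follows.
If $(u,\{v,w\})$ is not a link, we include whichever of $(u,v,w)$ and $(u,w,v)$ is satisfied by $f_0$.
For a link $(u_j,\{z_{j-1},z_j\})$, we include the one of its two constraints with the following property:
a mapping $f$ that strictly orders $z_{j-1}$ and $z_j$ as $f_0$ does satisfies the constraint if and only if $\lambda_j(f)>0$.
By \eqref{eq:identity}, exactly one of the two has this property.
The instance is dense, and is constructed in polynomial time.

\begin{lemma}\label{lem:reduction}
We have $\OPT=\kappa(S)$.
Moreover, some optimal solution orders the points as $f_0$ does.
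\end{lemma}

\begin{proof}
Let $y$ be an optimal assignment for $S$.
Let $\eta(x_{v,1})=y_v$, and let $\eta$ vanish on the other corners and on the anchors.
For each inequality, set $\eta(z_0)=0$, and choose $\eta(z_1),\ldots,\eta(z_{4r-1})$ in turn so that $\lambda_j(\eta)=\theta$ for all $j<4r$.
Here $\theta>0$ is small.
By \eqref{eq:telescope}, we also have $\lambda_{4r}(\eta)>0$ whenever $y$ satisfies the inequality.
For small $\tau>0$, the mapping $f=f_0+\tau\eta$ orders the points as $f_0$ does, and satisfies all constraints that do not come from links.
Since $\lambda_j(f)=\tau\lambda_j(\eta)$, it has cost at most $\kappa(S)$.

For the converse, recall that $\kappa(S)\leq s$, so it suffices to consider a mapping $f$ with $\cost(f)<s$.
Then, for some $i$, no violated constraint has first entry $L_i$ or $R_i$.
For any corner or private point $v$, the constraints $(L_i,v,R_i)$ and $(R_i,v,L_i)$ force $f(v)$ to lie strictly between $f(L_i)$ and $f(R_i)$.
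Reflect $f$ so that $f(L_i)<f(R_i)$.
The constraints $(L_i,v,w)$ now force $f$ to order the corners and private points as $f_0$ does.
The assignment $(y_v(f))_v$ violates at least $\kappa(S)$ inequalities.
By \eqref{eq:telescope}, each of them has a link of nonpositive slack, and $f$ violates the constraint of that link.
Different inequalities have different links, so $\cost(f)\geq\kappa(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Apply Lemma \ref{lem:gap} with $\delta/2$, followed by Lemma \ref{lem:reduction}.
Since $s\leq n\leq 26s$, this gives the first assertion.
Using that assertion with $\delta/3$ gives (i).

For (ii), take $\eps=n^{\delta}/|\T|=\Theta(n^{\delta-3})$.
If $\OPT\leq n^\delta$, the algorithm would violate an $O(\eps^{2/3+\delta})=O(n^{-2-2\delta})$-fraction of the constraints.
If $\OPT\geq n^{1-\delta}$, every solution violates an $\Omega(n^{-2-\delta})$-fraction.
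So the algorithm would distinguish the two cases.

To meet the restriction on $\eps$, replace each point $v$ by copies $(v,1),\ldots,(v,h)$.
Copies of three distinct points inherit their constraints from $\T$.
All other constraints are those satisfied by $(v,j)\mapsto f_0(v)+\tau 2^j$, for infinitesimal $\tau>0$.
The latter constraints involve no ties, and depend only on the order of the values $f_0(v)$.
Perturbing the optimal solution of Lemma \ref{lem:reduction} in the same way therefore gives cost $h^3\,\OPT$.
Conversely, restricting any solution to one random copy of each point shows that its cost is at least $h^3\,\OPT$.
So the optimal fraction of violations changes by at most a constant factor, while the number of points becomes $nh$.
Taking $h$ to be a sufficiently large power of $n$ completes the proof.
\end{proof}

\section{A nearly linear gap for sparse systems}\label{sec:gap}

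This Section proves Lemma \ref{lem:gap}.
A \emph{monotone circuit} consists of inputs, constants, and AND and OR gates that have two distinct predecessors each.
Its output is an AND or OR gate.
We identify an assignment to $m$ inputs with a set $A\subseteq[m]$.
We need the following explicit expanders.

\begin{theorem}[Guruswami, Umans \& Vadhan \cite{guv}]\label{thm:guv}
Fix $\alpha>0$.
For all $N$ and $2\leq K\leq 2^N$, there is a bipartite graph between $\{0,1\}^N$ and $[M]$, with left degree $D=O((N\log K)^{1+1/\alpha})$ and $M\leq D^2K^{1+\alpha}$, in which every set $X$ of at most $K$ left vertices has at least $D|X|/2$ neighbors.
The neighborhood $\Gamma(x)$ of a left vertex $x$ can be computed in time polynomial in $N$.
\end{theorem}

We first obtain a gap that is nearly linear in the number of inputs of a circuit.

\begin{lemma}\label{lem:circuit}
For every $\gamma\in(0,1/2)$, there are a constant $c\geq 1$ and a polynomial-time algorithm that maps a CNF formula $\varphi$ to a monotone circuit $C$, with $m\geq|\varphi|$ inputs and size at most $m^{c}$, such that the following holds.
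If $\varphi$ is satisfiable, then $C$ accepts a set of size at most $m^{\gamma}$.
Otherwise, $C$ accepts no set of size at most $m^{1-\gamma}$.
\end{lemma}

\begin{proof}
By adding dummy variables, assume that the number $N$ of variables is large and at least $|\varphi|$.
We view assignments as integers in $[0,2^N)$.
Apply Theorem \ref{thm:guv} with $\alpha=\gamma/3$ and $K=N^{\lceil(4+4/\alpha)/\alpha\rceil}$, and let $m=\max\{M,K\}$.
For large $N$ we have $D\leq N^{2+2/\alpha}$, so both $D^2$ and $ND$ are at most $K^{\alpha}$.
Thus $m\leq K^{1+2\alpha}$, and
\[
ND\leq m^{\gamma}\leq m^{1-\gamma}\leq K^{1-\alpha}<K/2.
\]
Call $A\subseteq[m]$ \emph{small} if $|A|\leq m^{1-\gamma}$.
Define $X_0=\{0\}$ and, for $i\in[N]$,
\[
X_i=\big\{x'\in X_{i-1}\cup(X_{i-1}+2^{i-1}):\ \Gamma(x')\subseteq A\big\}.
\]
If $A$ is small, then $|X_i|<K$ for all $i$, because any $K$ left vertices have at least $K/2$ neighbors.
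We construct $C$ so that it accepts a small set $A$ if and only if $X_N$ contains a satisfying assignment.
This suffices: if $x$ satisfies $\varphi$, then $A=\bigcup_{i\in[N]}\Gamma(x\bmod 2^i)$ has size at most $ND$, and gives $x\in X_N$.

Let $\mathcal P$ be the set of the first $K^2N$ primes.
A nonzero integer of absolute value less than $2^N$ has fewer than $N$ prime divisors.
So, for small $A$ and any $i$, the elements of $X_i$ are distinct modulo some $p\in\mathcal P$.
For $0\leq i\leq N$, $p\in\mathcal P$, $a\in\mathbb Z_p$, $j\in[N]$ and $\beta\in\{0,1\}$, the circuit has a node $G_i(p,a,j,\beta)$.
We will maintain the following invariant for small $A$:
\begin{quote}
$G_i(p,a,j,\beta)=1$ if and only if some $x\in X_i$ has $x\equiv a\pmod p$ and $j$-th bit equal to $\beta$.
\end{quote}
For $i=0$, these nodes are constants.

A \emph{test} is a predicate $\psi(x,A)$ computed by a polynomial-size circuit in which negations are applied only to functions of $x$.
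Let $\rho(x)\in\{0,1\}^{[N]\times\{0,1\}}$ have $\rho(x)_{j,\beta}=1$ exactly when the $j$-th bit of $x$ is $\beta$.
By De Morgan's laws, there is a polynomial-size monotone circuit $\tilde\psi$ with $\tilde\psi(\rho(x),A)=\psi(x,A)$.
By taking its conjunction with $\rho_{1,0}\vee\rho_{1,1}$, we also ensure that $\tilde\psi(0,A)=0$.
Define
\[
E_i[\psi]=\bigwedge_{p\in\mathcal P}\ \bigvee_{a\in\mathbb Z_p}\tilde\psi\big(G_i(p,a,\cdot,\cdot),A\big).
\]
Suppose that $A$ is small and that the invariant holds at level $i$.
We claim that $E_i[\psi]=1$ if and only if $\psi(x,A)=1$ for some $x\in X_i$.
Given such an $x$, for every $p$ the vector $G_i(p,x\bmod p,\cdot,\cdot)$ dominates $\rho(x)$, so $E_i[\psi]=1$ by monotonicity.
Conversely, take $p\in\mathcal P$ modulo which the elements of $X_i$ are distinct.
Then every vector $G_i(p,a,\cdot,\cdot)$ is either $0$ or $\rho(x)$ for some $x\in X_i$, and the claim follows.

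We set $G_i(p,a,j,\beta)=E_{i-1}[\psi]$, where $\psi(x,A)$ asserts that some $x'\in\{x,x+2^{i-1}\}$ is less than $2^N$, is congruent to $a$ modulo $p$, has $j$-th bit $\beta$, and satisfies $\Gamma(x')\subseteq A$.
This is a test, since the last condition is $\bigwedge_{z\in[m]}(z\notin\Gamma(x')\vee z\in A)$.
By the claim, the invariant holds at level $i$.
The output of $C$ is $E_N[\varphi]$.
The whole construction has size polynomial in $N$, and $N\leq m$.
\end{proof}

We now compose $C$ with itself.
This makes its size negligible, and makes the gap survive faults at arbitrary gates.

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $C$, $m$ and $c$ be given by Lemma \ref{lem:circuit} with $\gamma=\delta/2$, and let $t=\lceil 2(c+2)/\delta\rceil$.
By padding the formula, we may assume that $m\geq 2t+2$.

\emph{The system.}
We build a circuit with inputs $W_0(z)$, for $z\in[m]^t$.
A \emph{line in direction $\ell$} is a set of $m$ points of $[m]^t$ that differ only in coordinate $\ell$.
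For $\ell=1,\ldots,t$ and each line in direction $\ell$, add a copy of $C$.
Its $j$-th input is $W_{\ell-1}(z)$, where $z$ is the point of the line with $z_\ell=j$.
These $m$ nodes are distinct.
For all $z$ on the line, let $W_\ell(z)$ denote the output gate of this copy.

The system $S$ has a variable $y_g$ for each node $g$, and the following inequalities:
\begin{align*}
&y_g<0 &&\text{if $g$ is an input $W_0(z)$ or a constant $0$},\\
&y_g<y_a+y_b &&\text{if } g=a\vee b,\\
&y_g<y_a \text{ and } y_g<y_b &&\text{if } g=a\wedge b,\\
&y_g>0 &&\text{if $g$ is one of the $m^{t-1}$ gates $W_t(z)$}.
\end{align*}
This is a sparse system, and $m^t\leq s\leq(2t+2)m^{t+c-1}\leq m^{t+c}$.

\emph{Satisfiable formulas.}
Let $C$ accept $A$, with $|A|\leq m^\gamma$.
Set exactly the inputs indexed by $A^t$ to $1$.
By induction on $\ell$, we have $W_\ell(z)=1$ whenever $z_{\ell+1},\ldots,z_t\in A$.
In particular, all gates $W_t(z)$ evaluate to $1$.
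Let $d(g)$ be the length of the longest path that ends at $g$, and let $h=\max_g d(g)$.
Put $y_g=3^{-d(g)}$ if $g$ evaluates to $1$, and $y_g=-3^{d(g)-2h}$ otherwise.

Consider an AND or OR gate $g$.
If it evaluates to $1$, then each true predecessor has value at least $3y_g$, and each false one has value at least $-3^{-h}\geq-y_g$.
If it evaluates to $0$, then $y_g<0$ and both predecessors have value at least $y_g/3$.
In both cases its inequalities hold.
Only the inequalities of the true inputs are violated, so $\kappa(S)\leq m^{\gamma t}\leq s^{\delta}$.

\emph{Unsatisfiable formulas.}
Let $y$ violate $\kappa$ inequalities, and let $N_\ell$ be the number of $z\in[m]^t$ with $y_{W_\ell(z)}>0$.
Then $N_0\leq\kappa$ and $N_t\geq m^t-m\kappa$.

Consider a copy of $C$ in which the inequalities of all constants and gates hold.
Set an input of the copy to $1$ if and only if its variable is positive.
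By induction, every node of the copy with a positive variable evaluates to $1$.
So, if its output variable is positive, then more than $m^{1-\gamma}$ of its input variables are positive.
At most $\kappa$ copies contain a violated inequality.
The lines in direction $\ell$ partition $[m]^t$, and therefore
\[
N_\ell\leq m\Big(\frac{N_{\ell-1}}{m^{1-\gamma}}+\kappa\Big)=m^{\gamma}N_{\ell-1}+m\kappa.
\]
It follows that $N_t\leq(t+1)m^{\gamma t+1}\kappa$, and so $m^t\leq(t+2)m^{\gamma t+1}\kappa$.
By the choice of $t$,
\[
\kappa\geq m^{t-\gamma t-2}\geq m^{(1-\delta)(t+c)}\geq s^{1-\delta}. \qedhere
\]
\end{proof}

\end{document}
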